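# On the optimal properness constant of the Ding and Chen–Tian functionals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rubinstein showed that a Fano manifold with finite automorphism group is Kähler–Einstein exactly when Ding's functional $F$, or any one of the Chen–Tian functionals $E_0,\dots,E_n$, is proper on the Kähler forms of positive Ricci curvature. We prove a sharp form of this theorem, with no assumption on the automorphisms. For $0<\gamma<1$, the inequality $E_k\ge\gamma J_G-C$ holds on these forms if and only if the manifold is Kähler–Einstein and $\gamma\le\gamma(M)$, an explicit valuative invariant that does not depend on $k$. When $\gamma(M)<1$ it is rational, and the best properness function of each of the functionals is $\gamma(M)r+O(1)$. We also characterize the case $\gamma(M)=1$ and show that the restriction $\gamma<1$ is necessary.

## 1. Introduction

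This article determines how fast the standard energy functionals of a Kähler–Einstein Fano manifold grow on the metrics of positive Ricci curvature.

Let $M$ be a Fano manifold of dimension $n$. Let $\mathcal H$ be the space of Kähler forms in $c_1(M)$, and let $\mathcal H^+$ consist of those with positive Ricci curvature. Put $G=\mathrm{Aut}(M)_0$, and let $J_G$ be the infimum of Aubin's functional $J$ over $G$-orbits. All the functionals are defined in Section 2. Extending work of Tian [T] and Song–Weinkove [SW], Rubinstein proved the following.

**Theorem 1.1.** [R1] *Suppose that $\mathrm{Aut}(M)$ is finite and $0\le k\le n$. Then $M$ is Kähler–Einstein if and only if $E_k$ is proper on $\mathcal H^+$, and if and only if $F$ is proper on $\mathcal H^+$.*

More is now known about $F$ and $E_0$. Phong–Song–Sturm–Weinkove [PSSW] showed that they grow at least linearly. Darvas–Rubinstein [DR] proved that an arbitrary Fano manifold is Kähler–Einstein if and only if $F$ is $G$-invariant and $F\ge\epsilon J_G-C$ on $\mathcal H$ for some $\epsilon>0$. Zhang [Z2] showed that the supremum of the slopes of $E_0$ against $I-J$ on $\mathcal H$ is $\delta(M)-1$, where $\delta$ is the stability threshold. For trivial $G$, the method of Berman–Boucksom–Jonsson [BBJ] and Fujita's criterion [Fuj] identify the supremum of the slopes of $F$ against $J$ on $\mathcal H$. Invariant metrics in the presence of automorphisms are treated in [Hi, CLi].

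These results give lower bounds for $E_k$ on $\mathcal H^+$. They leave open whether the larger functionals $E_k$ grow faster on this smaller space, whether the limiting slope is itself allowed, and what the slope is when $G$ is nontrivial.

Suppose that $\omega$ is Kähler–Einstein. For a divisorial valuation $v=c\,\mathrm{ord}_Z$, with $c>0$ and $Z$ a prime divisor over $M$, let $A(v)$ be the log discrepancy and let
$$S(v)=\frac{c}{c_1^n}\int_0^\infty\mathrm{vol}(-K_M-xZ)\,dx .$$
Let $\mathfrak p$ be the space of real holomorphic gradient vector fields of $(M,\omega)$. Each $\xi\in\mathfrak p$ acts on $R_m=H^0(M,-mK_M)$ by Lie derivative, diagonalizably and with real eigenvalues. Write $\mathrm{wt}_\xi(s)$ for the least eigenvalue occurring in $s$. Define
$$T_G(v)=\inf_{\xi\in\mathfrak p}\ \sup_{m\ge1,\ 0\ne s\in R_m}\frac{v(s)-\mathrm{wt}_\xi(s)}m,$$
$$\gamma(M)=\max\{\gamma\in[0,1]:\ A(v)\ge(1-\gamma)S(v)+\gamma T_G(v)\ \text{ for all } v\}.$$
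If $G$ is trivial, $T_G$ is the pseudoeffective threshold $T$ and this is Fujita's inequality. Since $\alpha(M)=\inf A/T$ [BJ], in that case $\gamma(M)<1$ exactly when Tian's invariant satisfies $\alpha(M)<1$.

**Theorem 1.2.** *Let $M$ be any Fano manifold, let $0\le k\le n$ and let $0<\gamma<1$. The following are equivalent:*

*(i) $M$ admits a Kähler–Einstein metric and $\gamma\le\gamma(M)$;*

*(ii) $E_k-\gamma J_G$ is bounded below on $\mathcal H^+$;*

*(iii) $F-\gamma J_G$ is bounded below on $\mathcal H^+$;*

*(iv) $F-\gamma J_G$ is bounded below on $\mathcal H$.*

*Moreover, $\gamma(M)>0$ for every Kähler–Einstein $M$.*

**Theorem 1.3.** *Let $M$ be Kähler–Einstein with $\gamma(M)<1$. Then $\gamma(M)$ is rational, and for each $\Phi\in\{F,E_0,\dots,E_n\}$,*
$$\inf\{\Phi(\eta):\eta\in\mathcal H^+,\ J_G(\eta)\ge r\}=\gamma(M)\,r+O(1)\qquad(r\to\infty).$$

Thus the properness function in Tian's definition is determined up to a bounded error. The bound by $1$ cannot be removed from either theorem.

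**Theorem 1.4.** *A Kähler–Einstein $M$ has $\gamma(M)=1$ if and only if $J_G$ is bounded on every set of metrics in $\mathcal H^+$ with uniformly bounded diameters. This holds for $M=\mathbb P^1$. There, (iv) fails for $\gamma=1$, while (ii) holds for $k=1$ and some $\gamma>1$.*

When $\gamma(M)=1$, we show that the slopes of the $E_k$ are at least $1$, but we do not compute them.

The main step of the proof uses the Ricci iteration [R2, Ke]. We show that it decreases $F-\gamma J_G$ until it reaches a metric of bounded diameter at which all the functionals agree up to a constant. This is an analytic counterpart of Li–Xu's reduction to special test configurations [LX], in the uniform version of [BBJ, Fuj]. Following an idea of Tian and Paul, we then use the partial $C^0$ estimate to pass to a single space of Bergman metrics, where the problem is semialgebraic. Finally, we identify the constant by the geodesic ray method of [BBJ], in the Legendre-transformed form of [DZ].

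Section 2 recalls the functionals, and Section 3 treats the Ricci iteration. Section 4 shows that the best constant is attained, and Section 5 computes it. Section 6 proves Theorem 1.4. One lemma is deferred to the Appendix.

**Setup and notation.** Put $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$, $V=c_1^n$ and $\omega_\varphi=\omega+dd^c\varphi$. For $\eta\in\mathcal H$, define $f_\eta$ and the probability measures $\mu_\eta,\nu_\eta$ by
$$\mathrm{Ric}\,\eta=\eta+dd^cf_\eta,\qquad \mu_\eta=\eta^n/V,\qquad\nu_\eta=e^{f_\eta}\mu_\eta .$$
In particular $\sup f_\eta\ge0$. The Riemannian metric of $\eta$ is scaled so that $\Delta=2\,\mathrm{tr}_\eta dd^c$. Constants $C_n$ depend only on $n$.

If $\eta\in\mathcal H^+$ has diameter at most $D$, the lower bound for the Green function [BM, Theorem 3.2] gives
$$\sup w\le\int w\,\mu_\eta+C_nD^2\quad\text{whenever }\eta+dd^cw\ge0.\tag{1}$$

## 2. The energy functionals

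Fix $\omega\in\mathcal H$. For $0\le l\le n$ and bounded $\omega$-plurisubharmonic ($\omega$-psh) functions $\varphi$, let
$$P_l(\varphi)=P_l(\omega;\varphi)=\frac1{(l+1)V}\sum_{j=0}^l\int\varphi\,\omega_\varphi^j\wedge\omega^{n-j},\qquad L(\varphi)=-\log\int e^{-\varphi}\nu_\omega .$$
The differential of $P_l$ is $V^{-1}\omega_\varphi^l\wedge\omega^{n-l}$. So $P_l$, like $L$, is nondecreasing and commutes with adding constants. Also $P_0\ge\dots\ge P_n$, and $P_n$ satisfies the cocycle condition.

The functionals of [R1], evaluated on $(\omega,\omega_\varphi)$, are
$$I_l=P_0-P_l,\qquad J_l=P_l-P_n,\qquad F=L-P_n .$$
Here $J_0=I_n=J$ and $J_{n-1}=(I-J)/n$. Write $F(\eta)=F(\omega,\eta)$, and for $0\le l\le n-1$ set
$$J_{l,G}(\eta)=\inf_{g\in G}J_l(g^*\omega,\eta)=\inf_{g\in G}J_l(\omega,g^*\eta),\qquad J_G=J_{0,G}.$$
Replacing $\eta$ by $\eta+dd^cu$ changes $F$ and $J_{l,G}$ by at most $\operatorname{osc}u$. Changing $\omega$ changes them by bounded amounts, by integration by parts. So our statements do not depend on $\omega$.

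Let $h(\eta)=-\int f_\eta\,\mu_\eta$, which is nonnegative by Jensen's inequality. All we need about the functionals of Chen–Tian [CT] is the following formula.

**Proposition 2.1.** [DT; R1] *Up to an additive constant, which we drop,*
$$E_k(\eta)=F(\eta)+h(\eta)+I_k(\eta,\mathrm{Ric}\,\eta).$$

For $\eta\in\mathcal H^+$ put
$$\Theta(\eta)=h(\eta)+J(\eta,\mathrm{Ric}\,\eta)=-P_n(\eta;f_\eta)=F(\eta,\mathrm{Ric}\,\eta).$$
Then $F\le E_0$ on $\mathcal H$. On $\mathcal H^+$ we have $0\le h\le\Theta$ and
$$F\le E_0\le\dots\le E_n=F+\Theta,\qquad F(\mathrm{Ric}\,\eta)=F(\eta)+\Theta(\eta).\tag{2}$$

## 3. Ricci iteration approach

The first estimate says that $\sup f_\eta$ is only logarithmic in $h(\eta)$. Zhang [Z1] applied Futaki's inequality to a distance function in order to bound the diameter in terms of $\operatorname{osc}f_\eta$. We combine that idea with the concentration argument of Gromov–Milman [GM].

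**Proposition 3.1.** *For every $\eta\in\mathcal H^+$,*
$$\mathrm{diam}(M,\eta)\le C_n(1+h(\eta)),\qquad\sup f_\eta\le C_n+2n\log(1+h(\eta)).$$

*Proof.* Drop the subscript $\eta$, and let $D$ be the diameter. By Bishop–Gromov, $\mu(B(x,r))\ge(r/D)^{2n}$ for $r\le D$.

Choose $p,q$ at distance $D$. Let $u=d(p,\cdot)-c$, with $c$ chosen so that $\int u\,\nu=0$, and let $\Lambda(t)=\int e^{tu}\nu$. Futaki's weighted Poincaré inequality [Fu] gives $\mathrm{Var}_\nu(w)\le\int|\nabla w|^2\nu$ for all Lipschitz $w$. Taking $w=e^{tu/2}$ yields
$$(1-t^2/4)\Lambda(t)\le\Lambda(t/2)^2 .$$
Since $\Lambda(2^{-j})^{2^j}\to1$, iteration gives
$$\Lambda(1)\le\prod_{j\ge0}(1-4^{-j-1})^{-2^j}\le e.$$
The same bound holds for $\Lambda(-1)$. By Jensen's inequality,
$$\int|u|\,\mu-h\le\log\int e^{|u|+f}\mu\le\log(2e)<2 .$$
At one of $p,q$ we have $|u|\ge D/2$. Hence $|u|\ge D/4$ on a ball of radius $D/4$, and $4^{-2n-1}D\le h+2$.

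Next, $\Delta f\ge-2n$, so $\Delta e^f\ge-2ne^f$. Therefore $e^{2nt}e^{t\Delta}(e^f)$ is nondecreasing in $t$. By [LY], the heat kernel at $(x,y)$ and time $1$ is at most $C_n/\mathrm{vol}\,B(x,1)$. Since $\int e^f\mu=1$,
$$e^{f(x)}\le \frac{C_n}{\mu(B(x,1))}\le C_n\max(1,D)^{2n}.$$
The second estimate now follows from the first. ∎

**Proposition 3.2.** *Suppose $F$ is bounded below on $\mathcal H$, and let $0\le\beta<1$. There is $B=B(n,\beta)$ with the following property. For every $\zeta\in\mathcal H$ there is $\eta\in\mathcal H^+$ such that*
$$\Theta(\eta)\le B,\qquad\mathrm{diam}(M,\eta)\le B,\qquad F(\eta)\le F(\zeta),$$
*and, for all $\gamma\in[0,\beta]$ and all $l$,*
$$(F-\gamma J_{l,G})(\eta)\le(F-\gamma J_{l,G})(\zeta)+B .$$

*Proof.* Let $\eta\in\mathcal H^+$ have potential $\varphi$ relative to $g^*\omega$. With this base form,
$$P_l(\varphi+f_\eta)-P_l(\varphi)\le\sup f_\eta,\qquad P_n(\varphi+f_\eta)-P_n(\varphi)=-\Theta(\eta).$$
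Subtracting and taking the infimum over $g$ gives
$$J_{l,G}(\mathrm{Ric}\,\eta)\le J_{l,G}(\eta)+\Theta(\eta)+\sup f_\eta .$$
By (2) and Proposition 3.1,
$$(F-\gamma J_{l,G})(\mathrm{Ric}\,\eta)-(F-\gamma J_{l,G})(\eta)\ \ge\ (1-\beta)\Theta(\eta)-C_n-2n\log(1+\Theta(\eta)).\tag{3}$$
Choose $B_0=B_0(n,\beta)>0$ so that the right side is nonnegative when $\Theta(\eta)>B_0$.

By Yau's theorem [Y], there are $\eta_1,\eta_2,\ldots\in\mathcal H^+$ with $\mathrm{Ric}\,\eta_{j+1}=\eta_j$, where $\eta_0=\zeta$. By (2), $F(\eta_j)$ is nonincreasing and
$$\sum_{j\ge1}\Theta(\eta_j)\le F(\zeta)-\inf F<\infty .$$
So there is a first $j\ge1$ with $\Theta(\eta_j)\le B_0$. Take $\eta=\eta_j$.

By (3), the first $j-1$ steps do not increase $F-\gamma J_{l,G}$. The last step increases it by at most $C_n+2n\log(1+B_0)$. Proposition 3.1 bounds the diameter. ∎

**Corollary 3.3.** *Let $M$ be any Fano manifold and $0\le\gamma<1$. For all $k$ and $l$, the following are equivalent: $E_k-\gamma J_{l,G}$ is bounded below on $\mathcal H^+$; $F-\gamma J_{l,G}$ is bounded below on $\mathcal H^+$; $F-\gamma J_{l,G}$ is bounded below on $\mathcal H$.*

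*Proof.* By (2), it suffices to deduce the third statement from the first. The first makes $E_n$ bounded below on $\mathcal H^+$. Then $F$ is bounded below on $\mathcal H$, by (2) and Yau's theorem. Given $\zeta$, Proposition 3.2 supplies $\eta\in\mathcal H^+$ with
$$(F-\gamma J_{l,G})(\zeta)\ge(E_k-\gamma J_{l,G})(\eta)-2B.\qquad∎$$

## 4. Properness with the best constant

Suppose $-mK_M$ is very ample, and embed $M$ in $\mathbb P^{d_m-1}$ by a basis of $R_m$. The Bergman space $\mathcal B_m\subset\mathcal H$ consists of the forms
$$\eta_\sigma=\tfrac1m dd^c\log|\sigma x|^2,\qquad\sigma\in SL(d_m,\mathbb C).$$

**Lemma 4.1.** *Given $D$, there are $m$ and $C$ with the following property. For each $\eta\in\mathcal H^+$ of diameter at most $D$, there is $\eta'\in\mathcal B_m$ with*
$$|E_0(\eta')-F(\eta)|\le C,\qquad|J_{l,G}(\eta')-J_{l,G}(\eta)|\le C .$$

*Proof.* Give $-K_M$ a metric of curvature $\eta$. Let $\rho_m=\sum|s_i|^2$ for an $L^2(\mu_\eta)$-orthonormal basis of $R_m$. The partial $C^0$ estimate of Liu–Székelyhidi [LS, Theorem 1.2] applies to polarized manifolds with Ricci curvature and volume bounded below and diameter bounded above. It gives $m$ and $b>0$, independent of $\eta$, with $\rho_m\ge b$.

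Jensen's inequality and (1), applied to $\frac1m\log\rho_m$, bound $\rho_m$ above. Taking powers of sections, we get such bounds for any fixed multiple of $m$. So we may assume that $-mK_M$ is very ample. Then $u=\frac1m\log\rho_m$ is uniformly bounded and $\eta'=\eta+dd^cu\in\mathcal B_m$. It remains to bound $h(\eta')$.

Let $y=\mathrm{tr}_\eta\eta'$. The Chern–Lu inequality [Lu] for the embedding into projective space gives $\frac12\Delta\log y\ge-ay$, where $a>0$ depends only on $m$. Hence
$$\tfrac12\Delta\big(\log y+(a+1)u\big)\ge y-(a+1)n .$$
The maximum principle bounds $y$, so $\mu_{\eta'}\le C\mu_\eta$. Also $\nu_{\eta'}\ge e^{-\operatorname{osc}u}\nu_\eta$. Thus
$$-f_{\eta'}\le C-f_\eta\le C+(\sup f_\eta-f_\eta).$$
By (1), $h(\eta')\le C+C\int(\sup f_\eta-f_\eta)\,\mu_\eta\le C'$. ∎

**Lemma 4.2.** *Suppose $F$ is bounded below, and fix $m$ and $l$. Either $J_{l,G}$ is bounded on $\mathcal B_m$, in which case put $\kappa=\infty$, or there is a rational $\kappa\ge0$ with*
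$$\inf\{E_0(\eta):\eta\in\mathcal B_m,\ J_{l,G}(\eta)\ge r\}=\kappa r+O(1),\qquad r\ge0.\tag{4}$$
*In both cases, for $\gamma\ge0$, the functional $E_0-\gamma J_{l,G}$ is bounded below on $\mathcal B_m$ if and only if $\gamma\le\kappa$.*

*Proof.* By Paul's theorem [Pa] (see also [BHJ]), $E_0(\eta_\sigma)$ is, up to a bounded term, a rational linear combination of $\log\|\sigma\cdot\mathcal R\|$ and $\log\|\sigma\cdot\mathcal D\|$. Here $\mathcal R$ is the Chow form of $M$ and $\mathcal D$ is its hyperdiscriminant. So
$$E_0(\eta_\sigma)=\log a(\sigma)+O(1)$$
with $a$ positive and semialgebraic.

The classical argument for $P_n$ gives the same for every $P_l$. Let $H_0,\dots,H_n$ be independent standard complex Gaussian linear forms, and put
$$\Psi(\sigma_0,\dots,\sigma_n)=\mathbb E\log|\mathcal R(H_0\sigma_0,\dots,H_n\sigma_n)|^2,\qquad\varphi_\sigma=\frac1m\log\frac{|\sigma x|^2}{|x|^2}.$$
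As a function of its first argument, $\mathcal R$ is a constant times the product of the evaluations at the points of $M$ where the other $n$ arguments vanish. By Crofton's formula,
$$\Psi(\sigma,\sigma_1,\dots,\sigma_n)-\Psi(\mathrm{id},\sigma_1,\dots,\sigma_n)=m^{n+1}\int\varphi_\sigma\,\eta_{\sigma_1}\wedge\dots\wedge\eta_{\sigma_n}.$$
Changing $l+1$ arguments from $\mathrm{id}$ to $\sigma$, one at a time, gives
$$m^{n+1}(l+1)V\,P_l(\eta_{\mathrm{id}};\varphi_\sigma)=\Psi(\sigma,\dots,\sigma,\mathrm{id},\dots,\mathrm{id})-\Psi(\mathrm{id},\dots,\mathrm{id}).$$
For polynomials $Q$ of fixed multidegree, $\mathbb E\log|Q|^2=\log\|Q\|^2+O(1)$. Hence $J_l(\omega,\eta_\sigma)=\log b_0(\sigma)+O(1)$ with $b_0$ semialgebraic. Since $J_l\ge0$, the function $b_0$ has a positive lower bound.

The preimage $\tilde G$ of $G$ in $SL(d_m,\mathbb C)$ is algebraic, and $g^*\eta_\sigma=\eta_{\sigma g}$. By the Tarski–Seidenberg theorem [BCR], $b(\sigma)=\inf_{g\in\tilde G}b_0(\sigma g)$ is semialgebraic. It satisfies $J_{l,G}(\eta_\sigma)=\log b(\sigma)+O(1)$.

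If $b$ is unbounded, then $x\mapsto\inf\{a(\sigma):b(\sigma)\ge x\}$ is semialgebraic and nondecreasing. It is positive because $E_0$ is bounded below. By Puiseux's theorem it is asymptotic to $cx^\kappa$, with $c>0$ and $\kappa\ge0$ rational. This proves (4), and the last assertion follows. ∎

Suppose $F$ is bounded below, and fix $l$. Call $\gamma\in[0,1)$ *admissible* if $F-\gamma J_{l,G}$ is bounded below on $\mathcal H$. The admissible numbers form an interval containing $0$. Let $\gamma_l$ be its supremum.

**Theorem 4.3.** *Suppose $F$ is bounded below and $\gamma_l<1$. Then $\gamma_l$ is rational and admissible. For each $\Phi\in\{F,E_0,\dots,E_n\}$,*
$$\inf\{\Phi(\eta):\eta\in\mathcal H^+,\ J_{l,G}(\eta)\ge r\}=\gamma_l\,r+O(1),\qquad r\ge0.$$

*Proof.* Fix $\beta\in(\gamma_l,1)$. Take $B$ from Proposition 3.2, then $m$ from Lemma 4.1 with $D=B$, then $\kappa$ from Lemma 4.2.

Let $\gamma\in[0,\beta]$. If $\gamma$ is admissible, then $\gamma\le\kappa$, because $E_0\ge F$. Conversely, Proposition 3.2 and Lemma 4.1 attach to each $\zeta\in\mathcal H$ some $\eta'\in\mathcal B_m$ with
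$$(E_0-\gamma J_{l,G})(\eta')\le(F-\gamma J_{l,G})(\zeta)+C.$$
So $\gamma\le\kappa$ implies that $\gamma$ is admissible. Since $\beta$ is not admissible, $\kappa<\beta$. Therefore $\gamma_l=\kappa$ is rational and admissible. Together with (2), this gives the lower bound.

For the upper bound, use (4) to choose $\zeta$ with $J_{l,G}(\zeta)\ge r$ and $F(\zeta)\le\gamma_lr+C$. The form $\eta$ of Proposition 3.2 satisfies $E_n(\eta)\le\gamma_lr+C+B$. It also satisfies
$$-C-(\beta-\gamma_l)J_{l,G}(\eta)\ \le\ (F-\beta J_{l,G})(\eta)\ \le\ -(\beta-\gamma_l)r+C+B .$$
Hence $J_{l,G}(\eta)\ge r-C'$, with $C'$ independent of $r$. Replacing $r$ by $r+C'$ and using (2) finishes the proof. ∎

## 5. The value of the constant and the Moser–Trudinger–Onofri inequality

Let $\omega$ be Kähler–Einstein, and write $P=P_n$. Then $F\ge0$ [DT] and $F$ is $G$-invariant. The function $u_g=\log(\omega^n/g^*\omega^n)$ is a potential of $g^*\omega$, and $L(u_g)=P(u_g)=0$. Define
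$$N(\varphi)=\inf_{g\in G}\sup_M(\varphi-u_g).$$
This functional is nondecreasing and commutes with adding constants. Applying (1) to each $g^*\omega$ gives
$$J_G(\omega_\varphi)=N(\varphi)-P(\varphi)+O(1).\tag{5}$$

From now on, admissibility refers to $l=0$. By (5), $\gamma$ is admissible exactly when
$$L\ge(1-\gamma)P+\gamma N-C\tag{6}$$
on Kähler potentials. By decreasing approximation, (6) then holds for all bounded $\omega$-psh functions.

Give $-K_M$ the metric induced by $\omega^n$. For a divisorial valuation $v$ and $t\ge0$, set
$$W^v_t={\sup}^*\Big\{\tfrac1m\big(\log|s|^2+t\,v(s)\big):\ m\ge1,\ s\in R_m,\ \|s\|_\infty=1\Big\},$$
where $*$ denotes upper semicontinuous regularization. For an $\omega$-psh function $\psi$, let $v(\psi)$ be its generic Lelong number along $v$, normalized so that $v(\log|s|^2)=v(s)$.

**Lemma 5.1.** *Each $W^v_t$ is a bounded $\omega$-psh function, and:*

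*(a) $\psi+t\,v(\psi)\le W_t^v$ for every $\omega$-psh $\psi\le0$;*

*(b) $P(W^v_t)=tS(v)$;*

*(c) $L(W_t^v)\le tA(v)+C_v$;*

*(d) $N(W^v_t)/t\to T_G(v)$ as $t\to\infty$.*

The proof is in the Appendix.

**Proposition 5.2.** $\gamma_0=\gamma(M)$.

*Proof.* If $\gamma$ is admissible, apply (6) to $W_t^v$ and let $t\to\infty$. This gives $A\ge(1-\gamma)S+\gamma T_G$. So $\gamma(M)$ is well defined and $\gamma_0\le\gamma(M)$. It remains to show that every non-admissible $\beta\in(0,1)$ satisfies $\beta\ge\gamma(M)$.

*Step 1: a ray.* By Proposition 3.2, there are $\eta_j=\omega_{\varphi_j}\in\mathcal H^+$ of bounded diameter with $(F-\beta J_G)(\eta_j)\to-\infty$. Pulling $\eta_j$ back by an element of $G$ preserves $F$, $J_G$ and the diameter. We may therefore assume that the identity comes within $1$ of the infimum defining $N(\varphi_j)$. Normalize $\sup\varphi_j=0$, so that $-1\le N(\varphi_j)\le0$.

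Put $t_j=-P(\varphi_j)$. Since $F\ge0$, (5) shows that $t_j\to\infty$ and that $L(\varphi_j)\le-(1-\beta)t_j$ for large $j$. Put $a=n+2$. By (1), for large $j$,
$$\inf\varphi_j\ge\int\varphi_j\,\mu_{\eta_j}-C\ge-(n+1)t_j-C\ge-at_j .$$

Let $\varphi_{j,t}$, $0\le t\le t_j$, be the weak geodesic from $0$ to $\varphi_j$. By maximality,
$$\max(\varphi_j,-at)\le\varphi_{j,t}\le0,$$
so $N(\varphi_{j,t})\ge-1$. Along the geodesic, $P$ is affine [BBGZ] and $L$ is convex [Be].

Regard $t$ as the real part of a complex variable $z$. A subsequence converges in $L^1_{\rm loc}$ to an $\omega$-psh function $U$ on $M\times\{\mathrm{Re}\,z>0\}$, independent of $\mathrm{Im}\,z$, with $-at\le U_t\le0$. We may assume that $\varphi_{j,t}\to U_t$ in $L^1(M)$ for almost every $t$. For such $t$, dominated convergence, upper semicontinuity of $P$ and Hartogs' lemma give
$$L(U_t)\le-(1-\beta)t,\qquad P(U_t)\ge-t,\qquad N(U_t)\ge-1.\tag{7}$$

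*Step 2: its Legendre transform.* Let $\psi_\lambda=\inf_{t>0}(U_t-\lambda t)$. By Kiselman's minimum principle, $\psi_\lambda$ is $\omega$-psh or identically $-\infty$. It is nonpositive, concave in $\lambda$, and zero for $\lambda\le-a$. Convexity in $t$ gives
$$U_t=\sup_\lambda(\psi_\lambda+\lambda t).$$
By (7), $\sup U_t\ge-1$, so $\int U_t\,\mu_\omega\ge-C$. Hence the increasing limit of $U_t/t$ vanishes almost everywhere. It follows that $\psi_\lambda\not\equiv-\infty$ for $\lambda<0$.

*Step 3: a valuation.* Fix $\lambda\in(-(1-\beta),0)$ and $\epsilon\in(0,1)$. Since $U_t\ge\psi_\lambda+\lambda t$, (7) shows that $e^{-\psi_\lambda}$ is not integrable. The valuative criterion of integrability [BFJ] says that $e^{-\psi}$ is integrable if $\sup_v v(\psi)/A(v)<1$. So some divisorial $v$ satisfies
$$v(\psi_\lambda)\ge(1-\epsilon)A(v).\tag{8}$$

The function $x\mapsto v(\psi_x)$ is convex, finite for $x<0$, zero at $-a$ and positive at $\lambda$. It therefore has a supporting line of positive slope at $\lambda$. Rescale $v$ so that this slope is $1$. With $c=\lambda-v(\psi_\lambda)$, we then have $v(\psi_x)\ge x-c$ for all $x$. Taking $x=-a$ gives $v(\psi_\lambda)\le a$.

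By Lemma 5.1(a), $\psi_x+xt\le W_t^v+ct$ for all $x$. Hence $U_t\le W^v_t+ct$. By (7) and Lemma 5.1(b) and (d),
$$S(v)\ge-1-c,\qquad T_G(v)\ge-c .$$
The definition of $\gamma(M)$ now gives $A(v)\ge-(1-\gamma(M))-c$. Combining this with (8),
$$-(1-\gamma(M))-\lambda\le A(v)-v(\psi_\lambda)\le\frac{\epsilon a}{1-\epsilon}.$$
Letting $\epsilon\to0$ and then $\lambda\to-(1-\beta)$ yields $\gamma(M)\le\beta$. ∎

*Proof of Theorems 1.2 and 1.3.* Corollary 3.3 gives the equivalence of (ii), (iii) and (iv).

If (iv) holds, the homomorphism $g\mapsto F(g^*\omega)$ is bounded below, hence zero. So $F$ is $G$-invariant, and $M$ is Kähler–Einstein by [DR]. Proposition 5.2 gives $\gamma\le\gamma(M)$.

If (i) holds, then either $\gamma<\gamma_0$ or $\gamma=\gamma_0<1$. In the first case $\gamma$ is admissible by definition, and in the second by Theorem 4.3.

Positivity of $\gamma(M)$ follows from [DR] and Proposition 5.2. Theorem 1.3 is Theorem 4.3 with $l=0$. ∎

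Writing out (iv) gives the best exponent in the Ding–Tian form of the Moser–Trudinger–Onofri inequality.

**Corollary 5.3.** *Let $(M,\omega)$ be Kähler–Einstein with $\mathrm{Aut}(M)$ finite and $\alpha(M)<1$. There is $C$ such that all Kähler potentials satisfy*
$$\frac1V\int e^{-\varphi+\frac1V\int\varphi\,\omega^n}\omega^n\le C\,e^{(1-\gamma(M))J(\omega,\omega_\varphi)} .$$
*No smaller number can replace $1-\gamma(M)$.*

**Remark 5.4.** Suppose $E_k\ge\tau(J_G)$ on $\mathcal H^+$, for some continuous $\tau$ tending to infinity. Then $F$ is bounded below, and Theorem 4.3 rules out $\gamma_0=0$. So $M$ is Kähler–Einstein. Thus Theorem 1.1 holds modulo $G$ on every Fano manifold.

**Remark 5.5.** The inequality in (ii) extends to every set on which $E_k-E_0$ is bounded below. This includes all of $\mathcal H$ for $k\le1$. By H. Li [HLi], it includes $\{\mathrm{Ric}\,\eta\ge-\frac2{k-1}\eta\}$ for $k\ge2$.

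**Remark 5.6.** The case $l=n-1$ of Theorem 4.3 measures properness by $I-J$. For trivial $G$, Corollary 3.3 and [Z2] give $\gamma_{n-1}=\min\{1,n(\delta(M)-1)\}$. So if $1<\delta(M)<\frac{n+1}n$, each of $F,E_0,\dots,E_n$ has best properness function $(\delta(M)-1)r+O(1)$ on $\mathcal H^+$ with respect to $I-J$.

**Remark 5.7.** For trivial $G$, a valuation that computes both $\alpha=\inf A/T$ and $\delta=\inf A/S$ also computes $\gamma(M)$. By the values of $\alpha$ and $\delta$ in [Ch, AZ], this happens on every smooth cubic surface.

- If there is an Eckardt point, its blow-up has $(A,S,T)=(2,\frac43,3)$, and $\gamma(M)=\frac25$.
- Otherwise, take the $(1,2)$-weighted blow-up adapted to a tangency between a line and a coplanar conic. It has $(A,S,T)=(3,\frac{17}9,4)$, and $\gamma(M)=\frac{10}{19}$.

On $\mathbb P^n$, a smooth quadric $\{q=0\}$ has $A=1$ and $S=\frac12$. Since $q$ has nonzero discriminant, $q^{n+1}\in R_2$ has $\mathrm{wt}_\xi\le0$ for all $\xi$. Hence $T_G=\frac{n+1}2$ and $\gamma(\mathbb P^n)\le\frac1n$. So Theorem 1.3 applies to $\mathbb P^n$ for $n\ge2$.

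## 6. The borderline case

*Proof of Theorem 1.4.* Suppose $J_G$ is bounded whenever the diameter is. Then Proposition 3.2 shows that every $\gamma<1$ is admissible, so $\gamma(M)=1$.

Conversely, let $\eta\in\mathcal H^+$ have diameter at most $D$. Let $\omega'=g^*\omega$, and write $\eta=\omega'+dd^c\varphi$ with $\int e^{-\varphi}\mu_{\omega'}=1$. Then $\mu_{\omega'}=e^{\varphi+f_\eta}\mu_\eta$ and $F(\eta)=-P_n(\omega';\varphi)$.

By (1), both $\sup f_\eta$ and $\int(\varphi-\inf\varphi)\mu_\eta$ are at most $C_nD^2$. Using (1) for $\omega'$ as well, we get
$$J(\omega',\eta)\le\int(\varphi-\inf\varphi)\,\mu_{\omega'}\le Ce^{\sup\varphi}\le C'e^{J(\omega',\eta)-F(\eta)}.$$
Hence $F\le J_G-\log J_G+C$ on these metrics. If $J_G$ is unbounded on them, Lemma 4.1 shows that $E_0-J_G$ is unbounded below on some $\mathcal B_m$. Lemma 4.2 then gives $\gamma_0\le\kappa<1$. This proves the first assertion.

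Now let $M=\mathbb P^1$, and let $\eta\in\mathcal H^+$ have diameter $D$.

*Upper bound for $J_G$.* Take $p,q$ at distance $D$. Let $\Gamma_p,\Gamma_q$ be the Green functions of mean zero, with $dd^c\Gamma_p=\mu_\eta-\delta_p$. The heat kernel bounds of [LY] give $\Gamma_p\ge-CD^2$ everywhere and $\Gamma_p\le CD^2$ outside $B(p,D/2)$. The same holds for $q$. Hence
$$w=2\log(e^{-\Gamma_p}+e^{-\Gamma_q})\quad\text{satisfies}\quad|w|\le C(1+D^2).$$
Choose the coordinate $z$ with $\log|z|^2=\Gamma_q-\Gamma_p$. Then $\eta+dd^cw=2dd^c\log(1+|z|^2)$ is Kähler–Einstein. Therefore
$$J_G(\eta)\le C(1+D^2),\tag{9}$$
and $\gamma(\mathbb P^1)=1$.

*Lower bound for $E_1-F$.* Realize $(M,\eta)$ as a convex surface of area $4\pi$ in $\mathbb R^3$ [Ni]. Its longest chord has length $d\ge D/\pi$. Let $x\in[0,d]$ be the linear coordinate along this chord.

Each point of the surface spans with the chord a triangle of area at most $4\pi$, so it lies within $8\pi/d$ of the chord. Each tangent plane leaves both ends of the chord on one side. So on $\{d/4\le x\le3d/4\}$, the $x$-component of the unit normal is $O(d^{-2})$. Since the Gauss map is injective, this region has total curvature $O(d^{-2})$.

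Let $\chi=\max(0,1-|4x/d-2|)$. Then $|\nabla\chi|\le4/d$, and $\int\chi\,\mu_\eta\ge c>0$ by Bishop–Gromov. If $K$ is the Gauss curvature, then $\frac12\Delta f_\eta=K-1$. So for large $D$,
$$\tfrac12\int\langle\nabla f_\eta,\nabla\chi\rangle\mu_\eta=\int\chi(1-K)\mu_\eta\ge c/2 .$$
Thus $\int|\nabla f_\eta|^2\mu_\eta\ge c'D^2$. This integral is a fixed multiple of $J(\eta,\mathrm{Ric}\,\eta)$. By (9), there is $\epsilon\in(0,\frac12)$ with $E_1-F\ge2\epsilon J_G-C$ on $\mathcal H^+$. Since $1-\epsilon$ is admissible,
$$E_1\ge(1+\epsilon)J_G-C\quad\text{on }\mathcal H^+.$$

*Failure of (iv) at $\gamma=1$.* Let $s=z\partial_z\in R_1$, and consider the Kähler potentials $\varphi_t=\log(|s|^2+e^{-t})$. As $|s|^{-2}$ is not integrable, $L(\varphi_t)\to-\infty$. On the other hand,
$$N(\varphi_t)\ge\inf_g\log\|g_*s\|^2_\infty>-\infty,$$
because the discriminant of $s$ is $G$-invariant and nonzero. By (5), $F-J_G=L-N+O(1)$ tends to $-\infty$ along $\varphi_t$. ∎

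## Appendix

We prove Lemma 5.1. Parts (a)–(c) are standard.

(a) Let $\psi(x)>-\infty$. By the Ohsawa–Takegoshi theorem, there are $m_0$ and $C$ such that for every $m$ some $s\in R_{m+m_0}$ with $\|s\|_\infty=1$ satisfies
$$\int|s|^2e^{-m\psi}\mu_\omega\le C|s(x)|^2e^{-m\psi(x)} .$$
Finiteness of the integral gives $v(s)\ge m\,v(\psi)-A(v)$. We also have $\psi\le0$ and $\|s\|_\infty^2\le Cm^n\|s\|_{L^2}^2$, so
$$\log|s(x)|^2\ge m\psi(x)-\log(Cm^n).$$
Letting $m\to\infty$ proves (a). Taking $\psi=0$, we see that $0\le W^v_t\le tT(v)$.

(b) The family $W_t^v$ is the weak geodesic ray from $0$ that Ross–Witt Nyström [RWN] attach to the filtration of $\bigoplus R_m$ by $v$. The functional $P$ is linear along it, with slope $S(v)$ [DXZ, Proposition 4.6].

(c) By scaling, take $v=\mathrm{ord}_Z$. On a smooth model, choose a polydisc around a general point of $Z=\{y_1=0\}$. If $s\in R_m$ and $\|s\|_\infty=1$, the Schwarz lemma gives $|s|^2\le C^m|y_1|^{2v(s)}$ there. So $W_t^v\le\log C$ almost everywhere on $\{|y_1|^2\le e^{-t}\}$. The image of this set in $M$ has measure at least $ce^{-tA(v)}$, which proves (c).

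(d) Write $u_\xi=u_{\exp(\xi/2)}$. By Matsushima's theorem and the Cartan decomposition, every $u_g$ equals $u_\xi$ for some $\xi\in\mathfrak p$. Thus
$$\frac{N(W_t^v)}t=\inf_\xi q_t(\xi),\qquad q_t(\xi):=\frac1t\sup_M(W^v_t-u_{t\xi}).$$
Since $|s|^2e^{-mu_g}=|g_*s|^2\circ g$, we have
$$q_t(\xi)=\sup_{m,\ s\in R_m,\ \|s\|_\infty=1}\frac1m\Big(v(s)+\frac{\ell_s(t)}t\Big),\qquad\ell_s(t)=\log\|e^{-t\mathcal L_\xi/2}s\|_\infty^2 .$$
For complex $t$, the function $\ell_s$ is subharmonic. It depends only on $\mathrm{Re}\,t$, since imaginary $t$ act by isometries. So $\ell_s$ is convex, with $\ell_s(0)=0$ and asymptotic slope $-\mathrm{wt}_\xi(s)$. Therefore $q_t(\xi)$ increases with $t$ to
$$q_\infty(\xi)=\sup_{m,s}\frac{v(s)-\mathrm{wt}_\xi(s)}m .$$

Let $\theta=\lim_t\inf_\xi q_t(\xi)$, so that $\theta\le T_G(v)$. Since $W^v\ge0$, monotonicity in $t$ gives
$$q_t(\xi)\ge\lim_{r\to0}\frac1r\sup(-u_{r\xi})=\tfrac12\sup\mathrm{div}\,\xi\ge c|\xi| .$$
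The last inequality holds because a nonzero gradient field has nonzero divergence of mean zero, and $\mathfrak p$ is finite-dimensional.

Each $q_t$ is continuous, so the sets $\{q_t\le\theta\}$ are nonempty, compact and nested. A common point $\xi$ has $q_\infty(\xi)\le\theta$. Hence $\theta=T_G(v)$. ∎
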